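\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title[Boundary conditions with infinitely many poles]{Inverse spectral theory for Herglotz--Nevanlinna boundary conditions with infinitely many poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B07, 34B24, 34L20, 34L40, 46E22}
\keywords{One-dimensional Schr\"odinger equation, eigenparameter dependent boundary conditions, characterization of spectral data, Hermite--Biehler function, coupling problem}

\begin{document}

\begin{abstract}
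We solve the inverse spectral problem for the one-dimensional Schr\"odinger equation with meromorphic Herglotz--Nevanlinna functions of the eigenvalue parameter in both boundary conditions. These functions are unknown, and we assume only that their poles are bounded below and have summable reciprocals. The spectral data are characterized by two asymptotic formulas, in which Hermite--Biehler functions replace the integer indices of the rational theory. No separation of the eigenvalues is required. We also prove uniqueness theorems, treat symmetric problems, and answer a question of Guliyev on the Hochstadt--Lieberman theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation} \label{eq:SL}
  -y''(x) + q(x) y(x) = \lambda y(x), \qquad 0 < x < \pi,
\end{equation}
with a real potential $q \in \mathscr{L}_2(0,\pi)$, subject to
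\begin{equation} \label{eq:bc}
  \frac{y'(0)}{y(0)} = -f(\lambda), \qquad \frac{y'(\pi)}{y(\pi)} = F(\lambda).
\end{equation}
Both $f$ and $F$ belong to the class $\mathscr{M}$. It consists of the symbol $\infty$, which stands for the Dirichlet condition, and of all Herglotz--Nevanlinna functions
\begin{equation} \label{eq:f}
  f(\lambda) = h_0 \lambda + h + \sum_{j} \delta_j \left( \frac{1}{h_j - \lambda} - \frac{h_j}{1 + h_j^2} \right)
\end{equation}
with $h_0 \ge 0$, $h \in \mathbb{R}$, $\delta_j > 0$, and finitely or infinitely many poles $h_1 < h_2 < \dots$ such that
\begin{equation} \label{eq:poles}
  \sum_j \frac{\delta_j}{1 + h_j^2} < \infty, \qquad \sum_j \frac{1}{1 + |h_j|} < \infty.
\end{equation}
This problem will be called $\mathscr{P}(q,f,F)$. It describes a string whose ends are attached to two other conservative systems. Rational functions correspond to systems with finitely many degrees of freedom. The class $\mathscr{M}$ also admits, for instance, a beam, another string, a finite network, or a half-line with a potential growing like $|x|^p$, $p > 2$.

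For rational functions the inverse problem is well understood. Binding, Browne and Watson \cite{BBW} solved it when one boundary condition is constant. Guliyev \cite{G} treated rational functions at both ends. He attached an integer index to each of them, lowered the indices by Darboux transformations until both conditions became constant, and deduced that the spectral data are characterized by asymptotic formulas involving the two indices. Later work covers distributional potentials \cite{G2}, inverse square singularities \cite{G3}, arbitrary polynomials in the boundary conditions \cite{FY} and uniform stability \cite{B2}. Bondarenko \cite{B1} allows arbitrary entire functions in one boundary condition, but takes them as known. To our knowledge, no characterization of the spectral data has been available when the unknown boundary functions have infinitely many poles.

Two things change in that case. No finite chain of Darboux transformations reaches constant boundary conditions. Moreover, the eigenvalues follow no fixed pattern and can form arbitrarily large and arbitrarily tight clusters. We show that asymptotics nevertheless still characterize the data. Let $\lambda_n = k_n^2 > 0$ be the eigenvalues, and let $\beta_n$ be the ratio of the eigenfunctions normalized at the right and at the left endpoint. Our main result, Theorem~\ref{thm:main}, says that $\{\lambda_n, \beta_n\}_{n \ge 0}$ comes from a problem $\mathscr{P}(q,f,F)$ if and only if $(-1)^n \beta_n > 0$ and
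\begin{equation} \label{eq:main}
\begin{aligned}
  \pi k_n + \theta_\omega(k_n) + \theta_\Omega(k_n) &= \pi (n+1) + \frac{c}{k_n} + \ell_2 \left( \frac{1}{k_n} \right), \\
  |\beta_n| &= \left| \frac{\Omega(k_n)}{\omega(k_n)} \right| \left( 1 + \ell_2 \left( \frac{1}{k_n} \right) \right)
\end{aligned}
\end{equation}
for some real $c$ and some Hermite--Biehler functions $\omega$, $\Omega$ with phases $\theta_\omega$, $\theta_\Omega$. The precise definitions are in Section~\ref{sec:prelim}. The rational theory corresponds to $\omega = (1-ik)^{\ind f + 1}$ and $\Omega = (1-ik)^{\ind F + 1}$. In general the zeros of $\omega$ and $\Omega$ may cluster and may approach the real axis arbitrarily fast.

The proof rests on a stability theorem for the \emph{coupling problem}, which asks for two entire functions with prescribed ratios on a discrete set. Eckhardt and Teschl \cite{ET} introduced this problem, and Eckhardt \cite{E2} proved its unique solvability in a related normalization. Here we need to know that approximate coupling relations can be corrected to exact ones with controlled asymptotics. We obtain the correction by one orthogonal projection. The estimates involve only sums over unit intervals, which is why clustering does no harm. The potential is then supplied by the Gelfand--Levitan theorem in Remling's form \cite{R}.

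We do not treat functions that are not meromorphic or whose poles are unbounded below. The second condition in \eqref{eq:poles} is what makes the denominator of $f$, and with it the spectral data, canonical.

Section~\ref{sec:prelim} collects definitions and facts about entire functions. In Section~\ref{sec:coupling} we solve the coupling problem and recover a potential from its solution. Section~\ref{sec:appl} contains the spectral results: the asymptotics in Subsection~\ref{ss:asym}, uniqueness in Subsection~\ref{ss:uniq}, the characterization in Subsection~\ref{ss:main}, and symmetric problems in Subsection~\ref{ss:sym}. In Subsection~\ref{ss:HL} we extend the Hochstadt--Lieberman theorem and settle the question of \cite[Subsection 4.6]{G}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Spectral data}

Write $f = f_\uparrow / f_\downarrow$, where $f_\downarrow$ is a constant multiple of the canonical product of genus zero over the poles of $f$ and is positive near $-\infty$. For $f = \infty$ let $f_\downarrow = 0$ and let $f_\uparrow$ be a negative constant. Then $f_\uparrow$ and $f_\downarrow$ are real entire functions of zero exponential type without common zeros, and the pair is determined up to a positive factor. Conversely, by Lindel\"of's theorem, a function of zero exponential type whose zeros are real and bounded below is a constant multiple of a product of genus zero. So a Herglotz--Nevanlinna quotient of two real entire functions of zero exponential type belongs to $\mathscr{M}$ whenever its poles are bounded below.

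As in \cite{G}, we define solutions $\varphi$, $\psi$ of \eqref{eq:SL} by
\[
  \varphi(0,\lambda) = f_\downarrow(\lambda), \quad \varphi'(0,\lambda) = -f_\uparrow(\lambda), \quad \psi(\pi,\lambda) = F_\downarrow(\lambda), \quad \psi'(\pi,\lambda) = F_\uparrow(\lambda).
\]
The eigenvalues are the zeros of $\chi := \varphi \psi' - \varphi' \psi$. For $0 < x < \pi$, Green's formula shows that $m_- := -\varphi'/\varphi$ and $m_+ := \psi'/\psi$ are nonconstant Herglotz--Nevanlinna functions of $\lambda$. Hence
\begin{equation} \label{eq:herglotz}
  -\frac{\varphi \psi}{\chi} = -\frac{1}{m_- + m_+}, \qquad -\frac{\varphi' \psi'}{\chi} = \frac{1}{m_-^{-1} + m_+^{-1}}
\end{equation}
are Herglotz--Nevanlinna functions too. In particular, the zeros of $\chi$ are real and simple. We shall see in Subsection~\ref{ss:asym} that they form a sequence $\lambda_0 < \lambda_1 < \dots$ tending to $+\infty$. Define $\beta_n$ and $\gamma_n$ by
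\[
  \psi(x,\lambda_n) = \beta_n \varphi(x,\lambda_n), \qquad \gamma_n := \frac{\chi'(\lambda_n)}{\beta_n} > 0.
\]
We call $\{\lambda_n, \beta_n\}_{n \ge 0}$ the \emph{spectral data}; the $\beta_n$ are determined up to a common positive factor. The $\gamma_n$ are the norming constants used in \cite{G}. Since the spectrum determines $\chi$ up to a factor, they carry the same information as the $\beta_n$. Two problems with the same spectral data can always be normalized so that their functions $\chi$ and their numbers $\beta_n$ coincide.

Adding a constant to $q$ and translating $f$ and $F$ shifts the spectrum. We therefore assume throughout that $\lambda_0 > 0$, and write $\lambda = k^2$, $k_n := \sqrt{\lambda_n}$. Intervals $[m, m+1)$ with $m \in \mathbb{Z}$ are called \emph{blocks}. For a discrete set of real points $t_j$ we write $x_j = \ell_2(1/t_j)$ if
\[
  \sum_{m} \max_{t_j \in [m,m+1)} |t_j x_j|^2 < \infty.
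\]
When $t_j = j + O(1)$ this just means $\{j x_j\} \in \ell_2$.

\subsection{Entire functions}

Put $G^\#(k) := \overline{G(\bar k)}$. Let $\mathscr{Z}$ be the algebra of entire functions with $\log |G(k)| \le o(|k|^2)$. A quotient of two of its elements belongs to $\mathscr{Z}$ if it is entire. By the \emph{diagonals} we mean the four rays on which $k^2$ is purely imaginary, and by \emph{the ray} we mean $\arg k = \pi/4$. By the Phragm\'en--Lindel\"of principle, a function in $\mathscr{Z}$ that is $o(1)$ on the diagonals vanishes, and one that is $o(k)$ there is constant. See \cite{L} for these facts.

Let $\mathscr{H}_2$ be the set of functions that belong to the Hardy space $H^2$ of some half-plane $\im k > s$. Such a function is bounded and tends to zero at infinity in any smaller half-plane. Thus $\mathscr{H}_2$ is an algebra, it is preserved by multiplication by bounded analytic functions, and it contains $e^u - 1$ and $(1+u)^{-1} - 1$ together with $u$.

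Suppose that the variations of a complex measure on the blocks are square summable. Its convolution with the Poisson kernel is then in $\mathscr{L}_2(\mathbb{R})$, so its Cauchy transform is in $\mathscr{H}_2$. We also use that a Herglotz--Nevanlinna function bounded by $C$ on the line $\im k = 1$ has mass at most $2C$ on every block.

\begin{lemma} \label{lem:lagrange}
Let $X \in \mathscr{Z}$ have only real simple zeros $t_j$, let $\sum |r_j| / (1 + |t_j|) < \infty$, and put $R(k) := \sum r_j / (k - t_j)$. Then $XR \in \mathscr{Z}$. If $G \in \mathscr{Z}$ satisfies $G(t_j) = r_j X'(t_j)$ and $G/X$ is $o(1)$ (respectively, $o(k)$) on the diagonals, then $G/X - R$ is zero (respectively, constant).
\end{lemma}
\begin{proof}
The maximum principle gives
\[
  \left| \frac{X(k)}{k - t_j} \right| \le C \, \frac{1 + |k|}{1 + |t_j|} \max_{|z - k| \le 2} |X(z)|,
\]
so $XR \in \mathscr{Z}$. Hence $G/X - R \in \mathscr{Z}$, and $R \to 0$ on the diagonals by dominated convergence.
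\end{proof}

The same lemma holds for functions of $\lambda$ of zero exponential type, with the imaginary axis in place of the diagonals.

\subsection{Hermite--Biehler functions}

Let $\mathscr{E}$ be the set of $\omega \in \mathscr{Z}$ such that
\[
  \omega^\#(k) = \omega(-k), \qquad \omega(0) > 0, \qquad 0 \ne |\omega(k)| \ge |\omega^\#(k)| \quad \text{for } \im k \ge 0.
\]
On the real line $\omega = |\omega| e^{-i \theta_\omega}$ with a smooth, odd, nondecreasing \emph{phase} $\theta_\omega$. The set $\mathscr{E}$ is closed under multiplication. It contains $e^{-i\tau k}$ for $\tau \ge 0$, $1 - iak$ for $a > 0$, and every product
\[
  \prod_j \left( 1 - \frac{k}{z_j} \right) \left( 1 + \frac{k}{\bar z_j} \right), \qquad \im z_j < 0, \quad \sum_j \frac{1 + |\im z_j|}{|z_j|^2} < \infty.
\]

To each $f \in \mathscr{M}$ we associate the entire function
\[
  \omega_f(k) := -f_\uparrow(k^2) - i k f_\downarrow(k^2).
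\]
The elements of $\mathscr{E}$ are exactly the functions $\omega_f$ for which $f = \infty$ or $f$ is finite and negative on $(-\infty, 0]$. Indeed, $(\omega_f + \omega_f^\#)/(\omega_f - \omega_f^\#) = f(k^2)/(ik)$. Thus $|\omega_f^\#| \le |\omega_f|$ in the upper half-plane means that $f(k^2)/k$ is an odd Herglotz--Nevanlinna function of $k$. Its partial fraction expansion shows that this amounts to $f(\lambda) = a \lambda - b + \sum a_j \lambda / (h_j - \lambda)$ with $a, a_j, b \ge 0$ and $h_j > 0$. Finally, $\omega_f(0) \ne 0$ means $b > 0$.

If $f$ has no poles on $(-\infty, 0]$, we define a continuous function $\theta_f$ on $(0,\infty)$ by $\omega_f = |\omega_f| e^{-i\theta_f}$, with $\theta_f(k) \in [0,\pi)$ for small $k$.

\begin{lemma} \label{lem:model}
For every such $f$ there is $\omega \in \mathscr{E}$ such that $\omega_f / \omega$ is rational and tends to $1$ at infinity, and, for some real $c_f$ and real $k \to +\infty$,
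\[
  |\omega_f / \omega| = 1 + O(k^{-2}), \qquad \theta_f = \theta_\omega + c_f / k + O(k^{-2}).
\]
\end{lemma}
\begin{proof}
If $f = \infty$ or $f(0) < 0$, take $\omega = \omega_f$. Otherwise $f(-\varkappa^2) = \varkappa$ for a unique $\varkappa \ge 0$, and we apply one step of the transformation from \cite[Subsection 3.1]{G}:
\[
  \widehat f_\downarrow := \frac{f_\uparrow - \varkappa f_\downarrow}{\lambda + \varkappa^2}, \qquad \widehat f_\uparrow := -\varkappa \widehat f_\downarrow - f_\downarrow.
\]
A direct calculation gives $\omega_f = (-\varkappa - ik) \omega_{\widehat f}$. Also $\widehat f = -\varkappa - 1/D$, where
\[
  D(\lambda) := \frac{f(\lambda) - f(-\varkappa^2)}{\lambda + \varkappa^2} = h_0 + \sum_j \frac{\delta_j}{(h_j + \varkappa^2)(h_j - \lambda)}.
\]
Either $D = 0$, or $D$ is a Herglotz--Nevanlinna function that is positive on $(-\infty, 0]$. In both cases $\omega_{\widehat f} \in \mathscr{E}$. Take $\omega := (1 - ik) \omega_{\widehat f}$. The phases of $-\varkappa - ik$ and $1 - ik$ both tend to $\pi/2$, and the claim follows.
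\end{proof}

For large $k$ on the ray or on the positive imaginary axis we have $|f_\uparrow| + |k f_\downarrow| \le C |\omega_f|$. This is because $\im f(k^2) \ge 0$ in the first case and $f(k^2)$ is bounded above in the second. The usual estimates for the solutions of \eqref{eq:SL} therefore give, in both directions,
\begin{equation} \label{eq:ray}
  \varphi(x,k^2) \sim \frac{i \omega_f(k)}{2k} e^{-ikx}, \qquad \psi(x,k^2) \sim \frac{i \omega_F(k)}{2k} e^{-ik(\pi - x)}
\end{equation}
for fixed $x > 0$ and $x < \pi$ respectively. On the ray we also have, by \cite{A},
\begin{equation} \label{eq:m}
  m_\pm = ik + o(1), \qquad \text{and hence} \qquad \chi \sim 2ik \varphi \psi \qquad (0 < x < \pi).
\end{equation}

\section{The coupling problem} \label{sec:coupling}

Fix $\omega, \Omega \in \mathscr{E}$ and put
\[
  P_0(k) := \omega(k) e^{-i\pi k}, \qquad Q_0(k) := \Omega(k), \qquad \vartheta(k) := \pi k + \theta_\omega(k) + \theta_\Omega(k).
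\]
Let $\{t_j\}_{j \in \mathbb{Z}}$ be a strictly increasing unbounded sequence with $t_{-j} = -t_j$. Let $b_j$ satisfy $b_{-j} = b_j$ and $(-1)^j b_j > 0$. We assume that for some real $c$
\begin{equation} \label{eq:approx}
\begin{gathered}
  \vartheta(t_j) = \pi j + O \left( \frac{1}{|t_j|} \right), \qquad Q_0^\#(t_j) = b_j P_0(t_j) (1 + \eta_j), \\
  \eta_j = \frac{ic}{t_j} + \ell_2 \left( \frac{1}{t_j} \right).
\end{gathered}
\end{equation}
In particular $|Q_0(t_j)| \asymp |b_j P_0(t_j)|$. Our aim is to perturb $P_0$ and $Q_0$ so that the errors $\eta_j$ disappear.

\subsection{The characteristic function}

The function $I := P_0^\# Q_0^\# / (P_0 Q_0)$ equals $e^{2i\vartheta}$ on the real line and satisfies $|I| \le e^{-2\pi \im k}$ above it.

\begin{lemma} \label{lem:X}
There is an odd real function $X \in \mathscr{Z}$ whose zeros are simple and are exactly the $t_j$, such that
\begin{equation} \label{eq:X}
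  X = \frac{i}{2} P_0 Q_0 (1 - I)(1 + u), \qquad u \in \mathscr{H}_2.
\end{equation}
The numbers $g_j := X'(t_j)/b_j$ are positive, and the sums of $w_j := |P_0(t_j)|^2 / g_j$ over the blocks are bounded.
\end{lemma}
\begin{proof}
The real entire functions $X_0 := \frac{i}{2} P_0 Q_0 (1 - I)$ and $Y_0 := \frac12 P_0 Q_0 (1 + I)$ equal $|P_0 Q_0| \sin \vartheta$ and $|P_0 Q_0| \cos \vartheta$ on the real line. They have only real simple zeros. Those of $X_0$ are $s_j := \vartheta^{-1}(\pi j)$. Both $X_0/k$ and $Y_0$ are products of genus zero in $k^2$.

For real $\alpha$, consider the Herglotz--Nevanlinna function
\[
  i \, \frac{1 + e^{-2i\alpha} I}{1 - e^{-2i\alpha} I}.
\]
It is bounded on $\im k = 1$, uniformly in $\alpha$, and has mass $1/\vartheta'(t)$ at each $t$ with $\vartheta(t) \in \alpha + \pi \mathbb{Z}$. So its masses on the blocks are uniformly bounded. We integrate this bound over $|\alpha| \le \delta$; this is the familiar averaging of Clark measures, due to Aleksandrov. The result is that the Lebesgue measure satisfies
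\begin{equation} \label{eq:level}
  \bigl| \{ t \in [m, m+1) \colon \dist(\vartheta(t), \pi \mathbb{Z}) \le \delta \} \bigr| \le C \delta.
\end{equation}

Let $\xi$ be the sum of the indicator functions of the intervals between $s_j$ and $t_j$, each taken with the sign of $t_j - s_j$. Since $\vartheta' \ge \pi$, these intervals have length $O(1/|t_j|)$. For large $|j|$ they are disjoint, and $\dist(\vartheta(t), \pi \mathbb{Z}) = O(1/|t|)$ on them. By \eqref{eq:level}, the integral of $|\xi|$ over the $m$th block is $O(1/|m|)$. Hence $\Xi(k) := \int \xi(t) (t-k)^{-1} \,\du t$ converges absolutely, is bounded on $\im k = 1$, and belongs to $\mathscr{H}_2$. Put
\[
  X(k) := X_0(k) e^{\Xi(k)} = X_0(k) \prod_{j \ne 0} \frac{k - t_j}{k - s_j}.
\]
This is a positive multiple of $k \prod_{j > 0} (1 - k^2/t_j^2)$, where $\sum_{j>0} t_j^{-2} < \infty$. Thus $X \in \mathscr{Z}$, \eqref{eq:X} holds, and $(-1)^j X'(t_j) > 0$.

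Choose $J$ so that $|\vartheta(t_j) - \pi j| < \pi/3$ for $|j| > J$. Let $X_1$ be obtained from $X$ by replacing the factors $k - t_j$ with $k - s_j$ for $|j| \le J$. The zeros of $X_1$ and $Y_0$ interlace, so $-Y_0/X_1$ is a Herglotz--Nevanlinna function. It is bounded on $\im k = 1$, because $Y_0/X_0$ and $X_0/X_1$ are. For large $|j|$ its mass at $t_j$ is
\[
  \left| \frac{Y_0(t_j)}{X_1'(t_j)} \right| \asymp \left| \frac{P_0(t_j) Q_0(t_j)}{X'(t_j)} \right| \asymp w_j.
\]
This proves the last assertion.
\end{proof}

\subsection{Exact solution}

We call $G \in \mathscr{Z}$ \emph{subordinate} to $P_0$ if $G/P_0$ and $G^\#/P_0$ belong to $\mathscr{H}_2$, and similarly for $Q_0$. Put $[G](k) := \max \{ |G(k)|, |G(\bar k)| \}$. Far out on the diagonals we have $|X| \asymp [P_0][Q_0]$ by \eqref{eq:X}, and $G = o([P_0])$ for every $G$ subordinate to $P_0$.

\begin{theorem} \label{thm:coupling}
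Under the assumptions \eqref{eq:approx} there exist $P, Q \in \mathscr{E}$ such that $P - P_0$ is subordinate to $P_0$, $Q - Q_0$ is subordinate to $Q_0$, and
\begin{equation} \label{eq:exact}
  Q^\#(t_j) = b_j P(t_j) \quad (j \in \mathbb{Z}), \qquad P^\# Q^\# - P Q = 2i X.
\end{equation}
Moreover, in some half-plane $\im k > s$,
\begin{equation} \label{eq:reflection}
  k \, \frac{P^\#(k)}{P(k)} = d + u(k) + O \left( |k| e^{-2\pi \im k} \right), \qquad d \in \mathbb{C}, \quad u \in \mathscr{H}_2.
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathfrak{h}$ be the Hilbert space of sequences $v$ with $\sum |v_j|^2 / g_j < \infty$. For an entire function $E$ and nonreal $z$ put
\[
  K_z^E(k) := \frac{E(k) E^\#(z) - E^\#(k) E(z)}{k - z}.
\]

\emph{Step 1: two orthogonal subspaces.} By Lemma~\ref{lem:X}, the sequences $\{K_z^{P_0}(t_j)\}$ and $\{K_z^{Q_0}(t_j)/b_j\}$ belong to $\mathfrak{h}$. Let $V_P$ and $V_Q$ be their respective closed linear spans. Since $(K_z^E)^\# = -K_{\bar z}^E$, both spaces are invariant under complex conjugation.

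The function $K_z^{P_0} K_\zeta^{Q_0} / X$ is $O(k^{-2})$ on the diagonals. Its residues
\[
  r_j = \frac{K_z^{P_0}(t_j) \, K_\zeta^{Q_0}(t_j)}{b_j g_j}
\]
are summable by the Cauchy--Schwarz inequality. By Lemma~\ref{lem:lagrange} this function equals $\sum r_j / (k - t_j)$. Multiplying by $k$ and letting $k \to \infty$ on the ray gives $\sum r_j = 0$. Thus $V_P \perp V_Q$.

\emph{Step 2: interpolation.} Let $v \perp V_Q$, and put
\[
  G_1(k) := X(k) \sum_j \frac{v_j Q_0(t_j)}{X'(t_j)(k - t_j)}, \qquad G_2(k) := X(k) \sum_j \frac{v_j Q_0^\#(t_j)}{X'(t_j)(k - t_j)}.
\]
The coefficients of these series are $O(|v_j| g_j^{-1/2} w_j^{1/2})$. By Lemma~\ref{lem:X} and the Cauchy--Schwarz inequality, the sums of their moduli over the blocks are square summable. Hence $G_1, G_2 \in \mathscr{Z}$, and $G_1/X$ and $G_2^\#/X$ belong to $\mathscr{H}_2$.

The relation $v \perp V_Q$ says precisely that $G_1 Q_0^\# = G_2 Q_0$. As $Q_0$ and $Q_0^\#$ have no common zeros, $G := G_1/Q_0 = G_2/Q_0^\#$ is entire, and $G(t_j) = v_j$. We have $G/P_0 = G_1/(P_0 Q_0)$ and $G^\#/P_0 = G_2^\#/(P_0 Q_0)$. So \eqref{eq:X} shows that $G$ is subordinate to $P_0$.

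In the same way, for every $v' \perp V_P$ there is a function $H$ subordinate to $Q_0$ with $H(t_j) = b_j v'_j$.

\emph{Step 3: the correction.} Since $\eta_j = O(1/|t_j|)$, the sequence $\{\eta_j P_0(t_j)\}$ belongs to $\mathfrak{h}$. Write it as $v + v'$ with $v \perp V_Q$ and $v' \in V_Q$. By Step~1, $v' \perp V_P$. With $G$ and $H$ from Step~2, put
\[
  P := P_0 + G, \qquad Q := Q_0 - H^\#.
\]
Then \eqref{eq:approx} becomes $Q^\#(t_j) = b_j P(t_j)$, and the sums of $|P(t_j)|^2/g_j$ over the blocks are bounded. All these properties persist if we replace $P(k)$ by $(P(k) + P^\#(-k))/2$ and treat $Q$ likewise. So we may assume that $P^\#(k) = P(-k)$ and $Q^\#(k) = Q(-k)$.

The function $P^\# Q^\# - PQ$ vanishes at every $t_j$, and its ratio to $2iX$ tends to $1$ on the diagonals. This proves \eqref{eq:exact}.

It follows that a common zero of $P$ and $P^\#$ would be one of the $t_j$. It would then be a zero of $Q$ and $Q^\#$ as well, and so a multiple zero of $X$. Thus $P$ and $P^\#$ have no common zeros, and neither do $Q$ and $Q^\#$.

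\emph{Step 4: positivity.} Fix $z$ with $\im z > 0$ and put $K := K_z^P$. The functions $K^\# Q / X$ and $K^\# Q^\# / X$ are $O(1/k)$ on the diagonals. Their residues are $K^\#(t_j) P^\#(t_j)/g_j$ and $K^\#(t_j) P(t_j)/g_j$, and Lemma~\ref{lem:lagrange} applies to both. Combining the two expansions with \eqref{eq:exact}, we get
\begin{align*}
  2i K^\#(z) &= P^\#(z) \frac{K^\#(z) Q^\#(z)}{X(z)} - P(z) \frac{K^\#(z) Q(z)}{X(z)} \\
  &= \sum_j \frac{K^\#(t_j)}{g_j} \, \frac{P^\#(z) P(t_j) - P(z) P^\#(t_j)}{z - t_j} = -\sum_j \frac{|K(t_j)|^2}{g_j}.
\end{align*}
The left-hand side equals $(|P^\#(z)|^2 - |P(z)|^2)/\im z$. Hence $|P^\#| \le |P|$ in the upper half-plane. By Step~3, $P$ has no zeros there or on the real line. On the positive imaginary axis $P$ is real and $P \sim P_0 > 0$, so $P(0) > 0$. Thus $P \in \mathscr{E}$. The same argument, with $1/b_j$ and $b_j^2 g_j$ in place of $b_j$ and $g_j$, gives $Q \in \mathscr{E}$.

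\emph{Step 5: asymptotics.} Put $T(k) := (k + ic) P^\#(k) Q_0(k) - k P_0^\#(k) Q(k)$. Since
\[
  T = ic P^\# Q_0 + k \bigl( (P - P_0)^\# Q_0 - P_0^\# (Q - Q_0) \bigr),
\]
we have $T/X = o(k)$ on the diagonals. By \eqref{eq:approx} and \eqref{eq:exact}, the residue of $T/X$ at $t_j$ is
\[
  \frac{P^\#(t_j) P_0^\#(t_j)}{g_j} \bigl( ic + t_j \bar\eta_j + ic \bar\eta_j \bigr).
\]
The moduli of the first factors have bounded sums over the blocks. The maxima of the moduli of the second factors over the blocks are square summable, by \eqref{eq:approx}. Lemma~\ref{lem:lagrange} therefore shows that $T/X$ is a constant plus an element of $\mathscr{H}_2$. Finally,
\[
  (k + ic) \frac{P^\#}{P} = \frac{T}{X} \cdot \frac{X}{P Q_0} + k \, \frac{P_0^\# Q}{P Q_0}.
\]
The last term is $O(|k| e^{-2\pi \im k})$. By \eqref{eq:X}, $X/(P Q_0)$ is $i/2$ plus an element of $\mathscr{H}_2$ plus $O(e^{-2\pi \im k})$. As $k/(k+ic) - 1 \in \mathscr{H}_2$, we arrive at \eqref{eq:reflection}.
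\end{proof}

\subsection{Recovering the potential}

For $g \in \mathscr{L}_2(0,\pi)$ put
\[
  \widehat g(\lambda) := \int_0^\pi g(x) \cos (\sqrt{\lambda}\, x) \,\du x.
\]
Given a potential $p$, let $C$ and $S$ be the solutions with $C(0,\lambda) = S'(0,\lambda) = 1$ and $C'(0,\lambda) = S(0,\lambda) = 0$. We use the following form of the Gelfand--Levitan theorem \cite[Theorem 5.1]{R}.

\smallskip
\emph{Let $\rho$ be real, even and absolutely continuous on $[-2\pi, 2\pi]$, with $\rho(0) = 0$. Let $\mathcal{K}$ be the operator in $\mathscr{L}_2(0,\pi)$ with kernel $(\rho(x-y) + \rho(x+y))/2$, and suppose that $1 + \mathcal{K} > 0$. Then there is a real $p \in \mathscr{L}_1(0,\pi)$ such that the relation $\widehat g(\lambda) = \int_0^\pi g_1(x) C(x,\lambda) \,\du x$ defines a bijection $g \mapsto g_1$ of $\mathscr{L}_2(0,\pi)$ with $\|g_1\|^2 = \langle (1 + \mathcal{K}) g, g \rangle$.}
\smallskip

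If $\rho' \in \mathscr{L}_2$, then $p \in \mathscr{L}_2$. Indeed, let $L(x,t)$ be the kernel of the transformation operator taking $C$ to the cosine. Then $1 + \mathcal{K} = (1 + L)(1 + L^*)$, so that
\[
  \frac{\rho(2x)}{2} = L(x,x) + \int_0^x L^2(x,t) \,\du t.
\]
Here $L$ is bounded, $L(x,x) = -\frac12 \int_0^x p$, and $\int_0^x |\partial_x L(x,t)| \,\du t$ is bounded \cite[Chapter 1]{M}. Hence $p(x) + 2\rho'(2x)$ is bounded.

\begin{lemma} \label{lem:GL}
Let $P$ be as in Theorem~\ref{thm:coupling}. There are a real $q \in \mathscr{L}_2(0,\pi)$, a function $f \in \mathscr{M}$ and a real number $h$ such that the corresponding solution $\varphi$ satisfies
\[
  P(k) = \varphi'(\pi,k^2) - (h + ik) \varphi(\pi,k^2).
\]
\end{lemma}
\begin{proof}
Write $P(k) = A_1(k^2) - ik B(k^2)$. Then $m := -A_1/B$ is a Herglotz--Nevanlinna function with positive poles. By \eqref{eq:reflection},
\[
  m(k^2) = ik \, \frac{1 + P^\#/P}{1 - P^\#/P} = ik + h + u_1(k) + O \left( |k| e^{-2\pi \im k} \right), \qquad u_1 \in \mathscr{H}_2.
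\]
The constant $h = 2id$ is real because $m$ is real on the negative half-line. Put $A := A_1 + hB$ and $N := B/A = -1/(m - h)$. This is a Herglotz--Nevanlinna function whose poles are bounded below, and
\begin{equation} \label{eq:N}
  N(k^2) = \frac{i}{k} + \frac{u_2(k)}{k^2} + O \left( |k|^{-1} e^{-2\pi \im k} \right), \qquad u_2 \in \mathscr{H}_2.
\end{equation}
Since $N \to 0$ at $-\infty$, we have $N(z) = \int (t - z)^{-1} \,\du\nu(t)$. The measure $\nu$ charges exactly the zeros of $A$, which are simple.

\emph{The potential.} By the Paley--Wiener theorem, $u_2(k)/(ik) = \int_0^\infty \rho(t) e^{ikt} \,\du t$, where $\rho(0) = 0$ and $\rho'$ is locally square integrable. This $\rho$ is real. To see it on $[0,2\pi]$, which is all we use, note that $N(k^2)$ takes conjugate values at $k$ and $-\bar k$. Extend $\rho$ as an even function.

For real $g \in C_0^\infty(0,\pi)$ and large $s$, the residue theorem gives
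\[
  \int \widehat g^{\,2} \,\du\nu = \frac{1}{\pi i} \int_{\im k = s} \widehat g^{\,2}(k^2) N(k^2) \, k \,\du k.
\]
Insert \eqref{eq:N}. The first term contributes $\|g\|^2$ and the second $\langle \mathcal{K} g, g \rangle$. The third contributes nothing, as we see by letting $s \to \infty$. By density,
\[
  \int |\widehat g|^2 \,\du\nu = \langle (1 + \mathcal{K}) g, g \rangle, \qquad g \in \mathscr{L}_2(0,\pi).
\]

If this quantity is zero, then $\widehat g / A$ is entire of zero exponential type. On the ray, $A \sim P/2 \sim \omega e^{-i\pi k}/2$. There $|\omega| \ge |\omega + \omega^\#|/2 \ge \omega(0)$, because $(\omega + \omega^\#)/2$ is a product of genus zero in $\lambda$ with real zeros. Hence $\widehat g / A \to 0$ on the imaginary $\lambda$-axis, and $g = 0$.

Thus $1 + \mathcal{K} > 0$, and the theorem quoted above yields $p \in \mathscr{L}_2(0,\pi)$. For this potential the map $g \mapsto \widetilde g := \int_0^\pi g(x) C(x,\cdot) \,\du x$ is an isometry of $\mathscr{L}_2(0,\pi)$ into $\mathscr{L}_2(\nu)$.

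\emph{The boundary condition.} For nonreal $z$ put $\Psi(x,z) := N(z) C(x,z) - S(x,z)$. We claim that
\begin{equation} \label{eq:bessel}
  \int_0^\pi g(x) \Psi(x,z) \,\du x = \int \frac{\widetilde g(t)}{t - z} \,\du\nu(t).
\end{equation}
Equivalently, $\int U \,\du\nu = -\int_0^\pi g(x) S(x,z) \,\du x$, where $U(t) := (\widetilde g(t) - \widetilde g(z))/(t - z)$.

For the spectral measure $\nu_0$ of the problem with potential $p$ and conditions $y'(0) = y(\pi) = 0$, this identity is the eigenfunction expansion of the resolvent at $x = 0$. So it suffices to show that $\int U \,\du\nu = \int U \,\du\nu_0$. The functions $U(t)$ and $\sin(\varepsilon \sqrt t)/(\varepsilon \sqrt t)$, $0 < \varepsilon < \pi$, lie in the range of the transform. By the isometry, their product has the same integral with respect to both measures. Since $U(t) = O(1/t)$ as $t \to +\infty$, we may let $\varepsilon \to 0$. This proves \eqref{eq:bessel}.

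From \eqref{eq:bessel} and the Cauchy--Schwarz inequality we obtain
\[
  \int_0^\pi |\Psi|^2 \,\du x \le \int \frac{\du\nu(t)}{|t - z|^2} = \frac{\im N(z)}{\im z}.
\]
Green's formula then gives, for $\im z > 0$,
\[
  \im \bigl( \Psi'(\pi,z) \overline{\Psi(\pi,z)} \bigr) = \im N(z) - \im z \int_0^\pi |\Psi|^2 \,\du x \ge 0.
\]
Put $q(x) := p(\pi - x)$ and $\varphi(x,\lambda) := A(\lambda) \Psi(\pi - x, \lambda)$. This solution is real entire of zero exponential type in $\lambda$, with $\varphi(\pi,\cdot) = B$ and $\varphi'(\pi,\cdot) = A$. By the last inequality, $f := -\varphi'(0,\cdot)/\varphi(0,\cdot)$ is a Herglotz--Nevanlinna function or $\infty$.

It remains to check that the poles of $f$ are bounded below. Between two consecutive poles $f$ takes all real values. So far to the left, each such interval would contain an eigenvalue of the problem with the Dirichlet condition at $\pi$, that is, a zero of $B$. But the zeros of $B$ are positive. Hence $f \in \mathscr{M}$. The sign convention for $f_\uparrow$ and $f_\downarrow$ holds by \eqref{eq:ray}, because $B > 0$ near $-\infty$.
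\end{proof}

\section{Applications} \label{sec:appl}

\subsection{Asymptotics of the spectral data} \label{ss:asym}

The remainders in the next theorem are controlled by $q$ alone, apart from the elementary correction in Lemma~\ref{lem:model}.

\begin{theorem} \label{thm:asym}
The spectral data of $\mathscr{P}(q,f,F)$ satisfy $(-1)^n \beta_n > 0$ and \eqref{eq:main}, where $\omega$ and $\Omega$ are associated with $f$ and $F$ by Lemma~\ref{lem:model}.
\end{theorem}
\begin{proof}
For $s > 0$ and real $\lambda$ define continuous angles $\theta(x,\lambda,s)$ and $\Theta(\lambda,s)$ by
\[
  \varphi' - is\varphi = |\varphi' - is\varphi| e^{-i\theta}, \qquad -F_\uparrow - is F_\downarrow = |F_\uparrow + is F_\downarrow| e^{-i\Theta}.
\]
We require $\theta(0,\lambda,s)$ and $\Theta(\lambda,s)$ to lie in $[0,\pi)$ for $\lambda$ near $-\infty$. The eigenvalues are the points where $\theta(\pi,\lambda,s) + \Theta(\lambda,s) \in \pi \mathbb{Z}$.

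By the Herglotz--Nevanlinna property this sum increases strictly with $\lambda$. As $\lambda \to -\infty$, the first summand decreases to $0$ and the second has a limit in $[0,\pi)$. So the sum equals $\pi(n+1)$ at $\lambda_n$. It exceeds $\pi$ at every pole of $f$ or $F$. These poles are therefore larger than $\lambda_0 > 0$, and Lemma~\ref{lem:model} applies.

Take $s = k$ and $\lambda = k^2$, and put $Z(x) := (\varphi'(x,k^2) - ik\varphi(x,k^2)) e^{ikx}$. Then $Z(0) = \omega_f(k)$, and for real $k$
\[
  Z' = \frac{q}{2ik} \left( \bar Z e^{2ikx} - Z \right).
\]
Iterating gives $Z(x)/Z(0) = 1 + O(1/k)$ uniformly in $x$, and
\[
  \frac{Z(\pi)}{Z(0)} = 1 + \frac{i}{2k} \int_0^\pi q \,\du x + O \left( \frac{\epsilon(k)}{k} \right), \qquad \epsilon(k) := \left| \int_0^\pi q(x) e^{2ikx} \,\du x \right| + \frac1k.
\]
The maxima of $\epsilon$ over the blocks $[m, m+1)$, $m \ge 1$, are square summable by the Plancherel--P\'olya inequality. Thus
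\[
  \theta(\pi,k^2,k) = \theta_f(k) + \pi k - \frac{1}{2k} \int_0^\pi q \,\du x + O \left( \frac{\epsilon(k)}{k} \right), \qquad \Theta(k^2,k) = \theta_F(k).
\]
In particular, there are infinitely many eigenvalues. Finally, the definition of $\beta_n$ gives $\beta_n Z(\pi) e^{-i\pi k_n} = -\overline{\omega_F(k_n)}$ at $k = k_n$. So $\beta_n = (-1)^n |\omega_F(k_n)/Z(\pi)|$, and Lemma~\ref{lem:model} completes the proof.
\end{proof}

\subsection{Uniqueness} \label{ss:uniq}

Objects belonging to a second problem $\mathscr{P}(\widetilde q, \widetilde f, \widetilde F)$ are marked with a tilde. We begin with an elementary lemma.

\begin{lemma} \label{lem:uniq}
Suppose that $\widetilde\chi = \chi$, that $\widetilde\beta_n = \beta_n + \varepsilon$ for all $n$, and that $|\omega_{\widetilde f}| \asymp |\omega_f|$ on the ray. If $\varepsilon = 0$, the two problems coincide. If $\omega_f = O(\omega_F)$ on the ray, then for any $\varepsilon$ we have $\widetilde f = f$ and $\widetilde q = q$ a.e.\ on $(0,\pi/2)$.
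\end{lemma}
\begin{proof}
Let $0 < x < \pi$ in the first case and $0 < x < \pi/2$ in the second. The function
\[
  \frac{\varphi \widetilde\psi - \widetilde\varphi \psi - \varepsilon \varphi \widetilde\varphi}{\chi}
\]
is real entire of zero exponential type in $\lambda$. By \eqref{eq:ray} and \eqref{eq:m} it is $O(1/k)$ on the ray, so it vanishes. Thus $\widetilde\psi/\widetilde\varphi = \psi/\varphi + \varepsilon$. Differentiating in $x$ gives $\chi/\widetilde\varphi^2 = \chi/\varphi^2$. Hence $\widetilde\varphi = \varphi$ on the interval in question, and also $\widetilde\psi = \psi$ if $\varepsilon = 0$.
\end{proof}

Some information on $f$ is indispensable for uniqueness. Consider a Dirichlet problem on a longer interval $[0, \pi + s]$. Restrict it once to $[0,\pi]$ and once to $[s, \pi+s]$, each time replacing the discarded part by its Weyl function. This gives two problems of our form with the same spectral data. Such a displacement is measured by the \emph{type}
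\[
  \tau_f := \limsup_{\varkappa \to +\infty} \frac{\log |\omega_f(i\varkappa)|}{\varkappa}.
\]
The type is zero exactly when $f$ has $o(\sqrt r)$ poles below $r$. When it is finite, this one number suffices. The proof uses de Branges spaces in the manner of \cite{E1}.

\begin{theorem} \label{thm:uniq}
Let two problems have the same spectral data and finite types $\tau_f$, $\tau_{\widetilde f}$, with $s := \tau_{\widetilde f} - \tau_f \in [0,\pi)$. Then $\widetilde q(x) = q(x+s)$ a.e.\ on $(0, \pi - s)$. If $s = 0$, the two problems coincide.
\end{theorem}
\begin{proof}
Normalize so that $\widetilde\chi = \chi$ and $\widetilde\beta_n = \beta_n$. For $0 < x < \pi$ let $\mathcal{B}_x$ be the de Branges space whose reproducing kernel at $\bar\mu$ is
\[
  K_x(\lambda,\mu) := \frac{\varphi(x,\lambda) \varphi'(x,\mu) - \varphi'(x,\lambda) \varphi(x,\mu)}{\lambda - \mu}.
\]
Put $G := K_x(\cdot,\mu)$ and expand $G\psi/\chi$ and $G\psi'/\chi$ by Lemma~\ref{lem:lagrange}. Both functions tend to zero on the imaginary axis by \eqref{eq:m}. The required summability follows from \eqref{eq:herglotz}, which gives $\sum (\varphi^2 + \varphi'^2)(x,\lambda_n) / (\gamma_n \lambda_n^2) < \infty$. Since $\chi = \varphi\psi' - \varphi'\psi$, the two expansions combine to
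\[
  K_x(\lambda,\mu) = \sum_n \frac{K_x(\lambda,\lambda_n) K_x(\lambda_n,\mu)}{\gamma_n}.
\]
Hence all the spaces $\mathcal{B}_x$ and $\widetilde{\mathcal{B}}_y$ are contained isometrically in the space $\mathscr{L}_2$ of the measure $\sum \gamma_n^{-1} \delta_{\lambda_n}$.

Their generating functions have no real zeros. They have order at most $1/2$, so they are of bounded type in the upper half-plane. By de Branges's ordering theorem \cite[Theorem 35]{dB}, one of any two such spaces contains the other. So either $K_x \le \widetilde K_y$ on the whole real diagonal, or the reverse inequality holds there.

For real $\lambda$ we have $K_x(\lambda,\lambda) = \varphi^2 \, \partial_\lambda m_-$. Near $-\infty$, the derivative $\partial_\lambda m_-$ lies between a positive multiple of $\lambda^{-2}$ and a constant. By \eqref{eq:ray},
\[
  \limsup_{\varkappa \to +\infty} \frac{\log K_x(-\varkappa^2, -\varkappa^2)}{2\varkappa} = \tau_f + x.
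\]
Therefore $K_x \le \widetilde K_y$ for $x < y + s$, and $K_x \ge \widetilde K_y$ for $x > y + s$. By continuity $\widetilde K_y = K_{y+s}$ on the real diagonal. Since $\partial_x K_x(\lambda,\lambda) = \varphi^2(x,\lambda)$, we get $\widetilde\varphi(y,\lambda) = \varphi(y+s,\lambda)$. This proves the first assertion. If $s = 0$, then $\omega_{\widetilde f} = \omega_f$, and Lemma~\ref{lem:uniq} applies.
\end{proof}

\subsection{Inverse problem by spectral data} \label{ss:main}

We can now prove the main result.

\begin{theorem} \label{thm:main}
Let $0 < \lambda_0 < \lambda_1 < \dots$ tend to infinity, and let $\beta_n$ be real numbers. Then $\{\lambda_n, \beta_n\}_{n \ge 0}$ is the spectral data of a problem $\mathscr{P}(q,f,F)$ with real $q \in \mathscr{L}_2(0,\pi)$ and $f, F \in \mathscr{M}$ if and only if $(-1)^n \beta_n > 0$ for all $n$ and \eqref{eq:main} holds for some $\omega, \Omega \in \mathscr{E}$ and $c \in \mathbb{R}$.

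For any such $\omega$ and $\Omega$, exactly one problem with these data satisfies $\omega_f \sim \omega$ and $\omega_F \sim \Omega$ on the ray. These two relations then hold on the positive imaginary axis as well.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{thm:asym}, and uniqueness follows from Lemma~\ref{lem:uniq}.

To prove existence, put
\[
  t_0 := 0, \quad b_0 := 1, \qquad t_{\pm(n+1)} := \pm k_n, \quad b_{\pm(n+1)} := -\beta_n.
\]
On the real line $Q_0^\#/P_0 = |\Omega/\omega| e^{i\vartheta}$, so \eqref{eq:main} implies \eqref{eq:approx}. Take $P$ and $Q$ from Theorem~\ref{thm:coupling}, and $q$, $f$, $h$ from Lemma~\ref{lem:GL}.

Since $Q \in \mathscr{E}$, we have $Q = \omega_{F_1}$ for some $F_1 \in \mathscr{M}$. Put $F := F_1 + h$, with $F_\downarrow := (F_1)_\downarrow$ and $F_\uparrow := (F_1)_\uparrow + h F_\downarrow$. For the problem $\mathscr{P}(q,f,F)$ we then have
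\[
  P(k) = \varphi'(\pi,k^2) - (h + ik) \varphi(\pi,k^2), \qquad -Q^\#(k) = \psi'(\pi,k^2) - (h + ik) \psi(\pi,k^2).
\]
The second identity in \eqref{eq:exact} becomes $X(k) = -k \chi(k^2)$. So the eigenvalues are exactly the $\lambda_n$. The real and imaginary parts of the first identity in \eqref{eq:exact} give $\psi(\cdot,\lambda_n) = \beta_n \varphi(\cdot,\lambda_n)$.

Finally, on the ray and on the positive imaginary axis we have $P \sim \omega e^{-i\pi k}$, $P^\# = o(P)$ and $Q \sim \Omega$. Hence $\omega_f \sim \omega$ by \eqref{eq:ray}, and $\omega_F = Q - h F_\downarrow \sim \Omega$.
\end{proof}

\begin{remark} \label{rem:rational}
The theorem restricts to growth classes. By Theorem~\ref{thm:uniq}, the problems in which $f$ has $o(\sqrt r)$ poles below $r$ correspond bijectively to the data satisfying \eqref{eq:main} with $\log \omega(i\varkappa) = o(\varkappa)$.

Likewise, take $\omega = (1 - ik)^{M+1}$ and $\Omega = (1 - ik)^{N+1}$ with integers $M, N \ge -1$. Then $\omega_f$ and $\omega_F$ are polynomials of degrees $M+1$ and $N+1$. This means that $f$ and $F$ are rational with $\ind f = M$ and $\ind F = N$ in the sense of \cite{G}. Formulas \eqref{eq:main} reduce to
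\[
  k_n = n - \frac{M+N}{2} + \frac{\sigma}{\pi n} + \ell_2 \left( \frac1n \right), \qquad |\beta_n| = k_n^{N-M} \left( 1 + \ell_2 \left( \frac1n \right) \right).
\]
This is the characterization of \cite[Subsection 4.4]{G}, written in terms of $\beta_n$.
\end{remark}

\begin{remark}
The choice of $\beta_n$ rather than $\gamma_n$ matters. For $q = 0$, $\omega_f = \omega$ and $\omega_F = \Omega$ one finds $\gamma_n = |\omega(k_n)|^2 \vartheta'(k_n) / (2\lambda_n)$. Near a zero of $\omega\Omega$ that lies close to the real axis, $\vartheta'$ can change by an arbitrarily large factor while $\vartheta$ hardly changes. Formulas \eqref{eq:main} do not involve this derivative.
\end{remark}

\subsection{Symmetric problems} \label{ss:sym}

A problem is \emph{symmetric} if $F = f$ and $q(\pi - x) = q(x)$. For such problems no assumption on the type is needed.

\begin{theorem}
A strictly increasing sequence of positive numbers $\lambda_n \to \infty$ is the spectrum of a symmetric problem if and only if
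\[
  \pi k_n + 2 \theta_\omega(k_n) = \pi (n+1) + \frac{c}{k_n} + \ell_2 \left( \frac{1}{k_n} \right)
\]
for some $\omega \in \mathscr{E}$ and $c \in \mathbb{R}$. This symmetric problem is unique.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{thm:asym}. For sufficiency, apply Theorem~\ref{thm:main} with $\Omega = \omega$ and $\beta_n = (-1)^n$. Reflecting the resulting problem about $\pi/2$ interchanges $f$ and $F$ and replaces $\beta_n$ by $1/\beta_n = \beta_n$. By the uniqueness part of that theorem, the problem is symmetric.

Every symmetric problem, normalized by $F_\downarrow = f_\downarrow$ and $F_\uparrow = f_\uparrow$, has $\beta_n = (-1)^n$. By \eqref{eq:ray} and \eqref{eq:m}, its spectrum determines $\omega_f^2$ on the ray asymptotically, up to a constant factor. So Lemma~\ref{lem:uniq} gives uniqueness.
\end{proof}

\subsection{Partial information on the potential} \label{ss:HL}

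Hochstadt and Lieberman \cite{HL} proved that, for constant boundary conditions, the spectrum and one half of the potential determine the other half. In \cite[Subsection 4.6]{G} this was extended to rational functions with $\ind f \ge \ind F$, and it was asked whether this inequality can be dropped. The next theorem compares the sizes of the known and the unknown parts, as do the Toeplitz kernel conditions of Makarov and Poltoratski \cite{MP} for the abstract version of the problem.

\begin{theorem} \label{thm:HL}
Consider the problems $\mathscr{P}(\widetilde q, f, \widetilde F)$ that have the same spectrum as $\mathscr{P}(q,f,F)$ and satisfy $\widetilde q = q$ a.e.\ on $(0,\pi/2)$.
\begin{enumerate}
\item If $\omega_F = O(k \omega_f)$ on the ray, the only such problem is $\mathscr{P}(q,f,F)$.
\item If $\omega_f / \omega_F$ is $O(k^{-2})$ on the real line and $O(1)$ on the ray, there are infinitely many such problems with $\omega_{\widetilde F} \sim \omega_F$ on the ray.
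\end{enumerate}
In particular, for rational $f$ and $F$, the spectrum, $f$ and the left half of $q$ determine the problem if and only if $\ind f \ge \ind F - 1$.
\end{theorem}
\begin{proof}
(1) Normalize $\widetilde F$ so that $\widetilde\chi = \chi$, and evaluate all solutions at $\pi/2$. There $\widetilde\varphi = \varphi$ and $\widetilde\varphi' = \varphi'$, so the Wronskian of $\varphi$ and $\widetilde\psi - \psi$ vanishes. Hence $\widetilde\psi - \psi = H\varphi$ and $\widetilde\psi' - \psi' = H\varphi'$ for a real entire function $H(\lambda)$ of zero exponential type. It satisfies
\[
  H \chi = \psi \widetilde\psi \, (m_+ - \widetilde m_+).
\]
On the ray, \eqref{eq:m} and \eqref{eq:ray} give $\widetilde\psi \sim \psi$ and $H = o(\omega_F / (k \omega_f)) = o(1)$. So $H = 0$ and $\widetilde\beta_n = \beta_n$, and Lemma~\ref{lem:uniq} applies.

(2) By Theorem~\ref{thm:asym}, $1/\beta_n = O(k_n^{-2})$. For small real $\varepsilon$ the numbers $\beta_n + \varepsilon$ therefore have the same signs as the $\beta_n$ and satisfy \eqref{eq:main} with the same $\omega$ and $\Omega$. Theorem~\ref{thm:main} provides a problem with the data $\{\lambda_n, \beta_n + \varepsilon\}$, and with $\omega_{\widetilde f} \sim \omega_f$ and $\omega_{\widetilde F} \sim \omega_F$ on the ray. In particular $\widetilde\chi = \chi$. By Lemma~\ref{lem:uniq}, $\widetilde f = f$ and $\widetilde q = q$ a.e.\ on $(0,\pi/2)$. Different values of $\varepsilon$ give nonproportional sequences $\{\beta_n + \varepsilon\}$, and so different problems.

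For rational $f$, the function $\omega_f$ is a polynomial of degree $\ind f + 1$. So (1) applies when $\ind F \le \ind f + 1$, and (2) applies in all other cases.
\end{proof}

Thus the inequality assumed in \cite{G} cannot be dropped, but it can be weakened by exactly one unit. When it fails, the additional solutions constructed above have rational $\widetilde F$ of the same index as $F$.

\end{document}
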